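\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
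\title{The sharp Beurling--Kahane theorem for sets of density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the interpolation problem for band-limited functions of two
variables on sets of density zero, with the exact constant and without
a gap condition. A finite union of separated sets of density zero
satisfies an Ingham inequality inside a connected open set $U$ if and
only if, on every line, each of its weak limits has density smaller than
the width of $U$ along that line. Colliding points are counted by their
intersection multiplicity with the line. In every dimension, and for
every open $U$, we reduce the problem for sets of density zero to
hyperplane sections, with no loss in $U$.

The proof has three steps. A single distribution with a spectral gap
first yields a random configuration on which such distributions have
positive von Neumann dimension. A dimension count then shows that
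quotients of functions of small bandwidth are nearly constant between
points linked by the associated projection. Finally, approximate roots
of a function vanishing on the configuration give quotients that cannot
be nearly periodic in $d$ independent directions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the main theorem}
The interpolation problem for band-limited functions asks which
separated sets $\Lambda\subset\R^d$ and compact sets $K\subset\R^d$
satisfy the Ingham inequality
\begin{equation}\label{eq:classical}
 \sum_{\lambda\in\Lambda}|c_\lambda|^2\le C\int_K
 \Bigl|\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda\cdot t}\Bigr|^2dt .
\end{equation}
By duality, \eqref{eq:classical} says that every sequence in
$\ell^2(\Lambda)$ is the restriction of an $L^2$ function with spectrum
in $K$. On the line the answer is governed by the upper density
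\[
 D^+(\Lambda)=\lim_{R\to\infty}\,\sup_x
 \frac{\#(\Lambda\cap B(x,R))}{|B(x,R)|}.
\]
For an interval $K$, the Beurling--Kahane theorem states that
\eqref{eq:classical} holds if $D^+(\Lambda)<|K|$ and fails if
$D^+(\Lambda)>|K|$. In the plane, even $D^+(\Lambda)=0$ is not
sufficient: the set $\Z\times\{0\}$ violates \eqref{eq:classical}
whenever the horizontal width of $K$ is less than one. We show that,
for planar sets of density zero, obstructions of this kind determine
the admissible spectra exactly.

We allow the points to come arbitrarily close to one another. Assume
only that $\Lambda$ is \emph{relatively separated}: for some $s$, each
closed unit ball contains at most $s$ of its points. Joining points at
distance less than $\delta=1/s$ splits $\Lambda$ into groups
$\{p_1,\ldots,p_r\}$ with $r\le s$, diameter at most one, and mutual
distances at least $\delta$. In each group we apply the Gram--Schmidt
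process to $\delta_{p_1},\ldots,\delta_{p_r}$ for the norm
\begin{equation}\label{eq:moment}
 |\mu|^2=\sum_{|\alpha|<s}\frac1{\alpha!}
 \bigl|\langle\mu,(x-p_1)^\alpha\rangle\bigr|^2 .
\end{equation}
The resulting distributions serve as divided differences. If $\mu$ is a
finite measure on $\Lambda$ with finite support, let $\|\mu\|$ be the
$\ell^2$ norm of its coefficients in this basis, and put
$\widehat\mu(t)=\langle\mu,e^{2\pi it\cdot x}\rangle$. For an open set
$U$, we call $\Lambda$ \emph{$U$-stable} if there are a compact set
$K\subset U$ and a constant $C$ such that
\begin{equation}\label{eq:ingham}
 \|\mu\|^2\le C\int_K|\widehat\mu(t)|^2\,dt
\end{equation}
for all such $\mu$. For a separated set this is
\eqref{eq:classical}, up to the value of $C$.

A \emph{weak limit} $X$ of $\Lambda$ is a local limit of translates of
this system of distributions. Points that collide leave a multiple
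point, which remembers the directions of the collision. For an affine
subspace $E$, the \emph{section} $X\cap E$ consists of those
distributions in $X$ that are annihilated by the affine equations of
$E$. Its density $D^+(X\cap E)$ is computed inside $E$, with
multiplicities. Section~\ref{sec:limits} gives the details. For
separated sets these are the usual weak limits and intersections. We
write $\pi_E$ for the orthogonal projection onto the direction of $E$.

\begin{lettered}\label{thm:A}
Let $d\ge2$, let $\Lambda\subset\R^d$ be relatively separated with
$D^+(\Lambda)=0$, and let $U\subset\R^d$ be a nonempty open set.
\begin{enumerate}
\item The set $\Lambda$ is $U$-stable if and only if $X\cap H$ is
$U$-stable for every weak limit $X$ and every hyperplane $H$.
\item Suppose that $U$ is connected. If $d\ge3$, suppose also that
$D^+(X\cap E)=0$ for all weak limits $X$ and all affine subspaces $E$
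with $2\le\dim E<d$. Then $\Lambda$ is $U$-stable if and only if
\begin{equation}\label{eq:criterion}
 D^+(X\cap E)<|\pi_EU|
 \qquad\text{for every weak limit $X$ and every line $E$.}
\end{equation}
\end{enumerate}
\end{lettered}

Here $|\pi_EU|$ is the length of an interval. In the plane, (ii) applies
to every relatively separated set of density zero. For separated sets
and convex spectra, \eqref{eq:criterion} is also necessary and
sufficient for bounded interpolation (Corollary~\ref{cor:bernstein}).
The theorem does not describe interpolation on sets of positive
density, and Example~\ref{ex:lattice} shows that its conclusion can
fail for them.

\subsection{Earlier work}
Ingham \cite{Ingham} proved \eqref{eq:classical} on the line under a gap
condition. The density theorem is due to Kahane \cite{Kahane57} and
Beurling \cite{Beurling}. Beurling introduced weak limits into the
subject and showed that the strict density inequality characterizes
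bounded interpolation. Ullrich \cite{Ullrich} used divided differences
to treat clustered frequencies. Baiocchi, Komornik, and Loreti
\cite{BKL} and Avdonin and Moran \cite{AM} obtained the sharp
one-dimensional theorem in that setting.

In several variables, Landau \cite{Landau} proved the necessary
condition $D^+(\Lambda)\le|K|$. Kahane \cite{Kahane62} gave sufficient
conditions based on separation and on finite unions, which Jaffard
\cite{Jaffard} and Komornik \cite{Komornik} applied to the control of
plates. Olevskii and Ulanovskii \cite{OU} discuss the general problem
and the conditions that separation provides. Lev and Olevskii
\cite{LO} point out, with the example $\Z\times\{0\}$, that a spectral
gap does not force positive density when $d>1$. For lattice points on
spheres and paraboloids, reductions to lower dimension rest on the
arithmetic of their clusters; see Burq and Zhu \cite{BZ} and the
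references there. Theorem~\ref{thm:A} assumes no such structure.

Several of our tools are known. Lemma~\ref{lem:weak} is a version of the
weak-limit criterion for Riesz sequences in \cite{GOR}, and invariant
measures on spaces of weak limits appear in \cite{OC}. The estimate in
Lemma~\ref{lem:cluster} is the one behind Kergin interpolation
\cite{Kergin}. Limits of colliding evaluations are compactified in
\cite{AL}. Gram normalization is used to retain the limit of a
degenerating ideal in \cite{DFT}. We use the trace attached to a
unimodular random structure as in \cite{AldousLyons}. The approximate
roots of Section~\ref{sec:flat} combine Demailly's approximation of
plurisubharmonic functions \cite{Demailly} with Gaussian holomorphic
sections \cite{SZ}.

\subsection{The proof in three steps}
If $\Lambda$ is not $U$-stable, some weak limit carries a nonzero
distribution whose Fourier transform vanishes on $U$. We must move this
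distribution into a hyperplane without shrinking $U$.

\subsubsection*{Step 1: A random configuration}
We multiply the distribution by many functions of small bandwidth and
average over a large finite part of its support. In the limit we obtain
a random separated set $\Gamma\ni0$ and a subspace
$\cK\subset\ell^2(\Gamma)$ of positive dimension per point. Its elements
are the leading coefficients of distributions with a spectral gap
(Theorem~\ref{thm:B}).

\subsubsection*{Step 2: Slow variation}
A function of bandwidth $\eta$ maps $\cK$ into a space whose dimension
is larger by only $O(\eta)$. Let $P$ be the projection onto $\cK$. We
deduce that the modulus of a quotient of two such functions changes
little between points joined by a large matrix entry of $P$
(Theorem~\ref{thm:C}).

\subsubsection*{Step 3: Flatness}
Because the density is zero, a nonzero function of arbitrarily small
bandwidth vanishes on $\Gamma$. It may have very many zeros near the
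origin, so we take successive approximate roots until the zeros
disappear. The last root with a zero gives a quotient that has zeros,
but too few to be nearly periodic under a lattice of rank $d$. Hence
$P\delta_0$ is supported in a hyperplane (Theorem~\ref{thm:D}).

\medskip
Sections~\ref{sec:random}--\ref{sec:flat} carry out these steps.
Section~\ref{sec:completion} proves Theorem~\ref{thm:A}, and
Section~\ref{sec:examples} contains consequences and examples.

\medskip
\noindent\textbf{Notation.}
Balls in $\R^d$ are denoted by $B$ and balls in $\C^d$ by $\BB$. An
entire function $G$ has \emph{bandwidth $\eta$} if
$|G(z)|\le C(1+|z|)^Ne^{2\pi\eta|\im z|}$ for some $C$ and $N$. By the
Paley--Wiener--Schwartz theorem, this means that its spectrum lies in
$\overline B_\eta$. A tempered distribution $\mu$ has \emph{gap $U$} if
$\widehat\mu=0$ on $U$. In that case $G\mu$ has gap $V$ whenever
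$V+\overline B_\eta\subset U$. A \emph{window} is a Schwartz function of
finite bandwidth with no zero on $\overline B_3$. Dilation gives windows
of every positive bandwidth.

\section{Divided differences and weak limits}\label{sec:limits}

\subsection{Clusters}
Fix an integer $s\ge1$ and $0<\delta\le1$. A \emph{cluster} of length
$r$, where $1\le r\le s$, consists of points $p_1,\ldots,p_r$ at mutual
distances at most one, not necessarily distinct, and compactly
supported distributions $\mu_1,\ldots,\mu_r$. We require the $\mu_k$ to
be orthonormal for \eqref{eq:moment} and to satisfy
\begin{equation}\label{eq:flag}
 a\mu_k\in\Span(\mu_1,\ldots,\mu_{k-1})
 \quad\text{for every affine function $a$ with $a(p_k)=0$.}
\end{equation}
The \emph{position} of the cluster is $p_r$. The groups of $\Lambda$
give clusters. Keeping only the first few points and distributions of a
cluster gives another cluster, called a \emph{truncation}.

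\begin{lemma}\label{lem:cluster}
For a cluster with position $\lambda$ and a smooth function $f$,
\begin{gather}
 f\mu_k-f(p_k)\mu_k\in\Span(\mu_1,\ldots,\mu_{k-1}),\label{eq:triangular}\\
 |\langle\mu_k,f\rangle|\le C\|f\|_{C^{s+d}(B(\lambda,2))},\label{eq:order}
\end{gather}
where $C$ depends only on $s$ and $d$. The clusters with position $0$
form a compact metrizable space under convergence of the points and of
the distributions.
\end{lemma}

\begin{proof}
Write $f-f(p_k)$ as a smooth combination of affine functions vanishing
at $p_k$. Then \eqref{eq:triangular} follows from \eqref{eq:flag} by
induction on $k$. It implies that $\mu_k$ is supported in
$\{p_1,\ldots,p_k\}$ and is annihilated by
$\prod_{l\le r}t\cdot(x-p_l)$ for every $t\in\R^d$. Apply Newton's
interpolation formula to $e(y)=e^{2\pi iy}$ at the nodes $t\cdot p_l$.
The remainder is a smooth multiple of this product, so
\[
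 \widehat\mu_k(t)=\sum_{j=1}^r e[t\cdot p_1,\ldots,t\cdot p_j]\,
 \Bigl\langle\mu_k,\prod_{l<j}t\cdot(x-p_l)\Bigr\rangle .
\]
The $j$th divided difference has modulus at most $(2\pi)^{j-1}$, and the
polynomials have degree less than $s$. Thus
$|\widehat\mu_k(t)|\le C(1+|t|)^{s-1}$. Fourier inversion, applied to a
cutoff of $f$, gives \eqref{eq:order}. This bound makes the family of
distributions relatively compact and bounds the coefficients in
\eqref{eq:flag}. Hence orthonormality and \eqref{eq:flag} pass to
limits.
\end{proof}

By \eqref{eq:order}, multiplication by $f$ has norm at most
$C\|f\|_{C^{s+d}(B(\lambda,2))}$ on the span of the cluster. Applying
this to $1/f$, we see that a translate $\varphi(\cdot-y)$ of a fixed
window is uniformly bounded below on that span when
$|y-\lambda|\le1$.

\subsection{Configurations}
A \emph{configuration} $X$ is a possibly empty family of clusters in
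which points of different clusters are at distance at least $\delta$.
Let $\Gamma(X)$ be its set of positions and $\cD(X)$ the linear span of
its distributions. We regard $X$ as a $\delta$-separated set with marks
in the compact space of Lemma~\ref{lem:cluster}. With local
convergence, the configurations then form a compact metrizable space.
The \emph{weak limits} of $X$ are the elements of the closure $W(X)$ of
its translates. The multiplicity of a point is the dimension of the
subspace of $\cD(X)$ supported there, and $D^+(X)$ counts points with
multiplicity.

A distribution \emph{on $X$} is a sum
$\mu=\sum_{\lambda\in\Gamma(X)}\mu_\lambda$ with $\mu_\lambda$ in the
span of the cluster at $\lambda$. We put
$\|\mu\|^2=\sum|\mu_\lambda|^2$ and $\|\mu\|_\infty=\sup|\mu_\lambda|$,
and call $\mu$ square summable or bounded accordingly. We say that $X$
is $U$-stable if \eqref{eq:ingham} holds on $\cD(X)$ for some compact
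$K\subset U$.

Let $E$ be an affine subspace. In the span of each cluster, take the
subspace annihilated by all affine functions vanishing on $E$. The
coordinate functions act on it as commuting operators. Triangularizing
them and applying Gram--Schmidt turns it, if nonzero, into a cluster
with points in $E$. These clusters form the section $X\cap E$. Moving
the center in \eqref{eq:moment} by at most one gives a uniformly
equivalent norm, so the norms of $X$ and $X\cap E$ are equivalent on
$\cD(X\cap E)$. We may also view $X\cap E$ as a configuration in the
Euclidean space $E$. A distribution on it has gap $U$ in $\R^d$ exactly
when it has gap $\pi_EU$ in $E$.

For $0\le\chi\in C_c^\infty(\R^d)$, let $T_X^\chi$ be the matrix of the
form $\int\chi|\widehat\mu|^2$ in the basis of $X$. By
\eqref{eq:order}, its entries between clusters at $\lambda$ and
$\lambda'$ are
\begin{equation}\label{eq:decay}
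 O_N\bigl((1+|\lambda-\lambda'|)^{-N}\bigr)\qquad\text{for every }N,
\end{equation}
uniformly in $X$. Schur's test gives
\begin{equation}\label{eq:bessel}
 \int_K|\widehat\mu|^2\le C_K\|\mu\|^2\qquad(K\text{ compact}).
\end{equation}
In particular, \eqref{eq:ingham} extends to square summable $\mu$.

\begin{lemma}\label{lem:weak}
Let $\cY$ be a closed translation-invariant set of configurations and
let $U$ be open. The following are equivalent.
\begin{enumerate}
\item Inequality \eqref{eq:ingham} holds for all $X\in\cY$, with one
compact $K\subset U$ and one constant $C$.
\item No $X\in\cY$ carries a nonzero bounded distribution with gap $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mu\ne0$ is bounded and has gap $U$, and let $K\subset U$
be compact. For a suitable translate $\varphi$ of a window of small
bandwidth, $\varphi\mu$ is nonzero and square summable, and its
transform vanishes on $K$. Thus (i) implies (ii).

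Suppose that (i) fails, and fix an open $V\Subset U$. Choose a window
$\varphi$ of bandwidth $\eta$ with
$K=\overline V+\overline B_\eta\subset U$, and put
$\varphi_y=\varphi(\cdot-y)$. For each $\eps>0$ there are $X\in\cY$ and
$\mu\in\cD(X)$ with $\|\mu\|=1$ and
$\|\widehat\mu\|_{L^2(K)}\le\eps$. Plancherel's theorem in $y$ gives
\[
 \int_{\R^d}\|\widehat{\varphi_y\mu}\|_{L^2(V)}^2\,dy
 \le\|\varphi\|_2^2\,\eps^2 .
\]
Integration over the disjoint balls $B(\lambda,\delta/2)$ gives
$\int\|\varphi_y\mu\|_\infty^2\,dy\ge c>0$. Hence a scalar multiple
$\nu$ of some $\varphi_y\mu$ satisfies $\|\nu\|_\infty=1$ and
$\|\widehat\nu\|_{L^2(V)}\le C_V\eps$. Translate so that $|\nu_0|=1$.
Let $V$ increase to $U$, with $C_V\eps\to0$, and pass to a subsequence
along which the configurations and the coefficients converge. By
\eqref{eq:order}, the distributions converge on Schwartz functions.
Their limit contradicts (ii).
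\end{proof}

Inequality \eqref{eq:ingham}, with fixed $K$ and $C$, is preserved by
translations and limits. So $X$ is $U$-stable if and only if $W(X)$
satisfies the conditions of the lemma.

\section{Step 1: From one spectral gap to a random configuration}
\label{sec:random}

A random configuration $X$ with $0\in\Gamma=\Gamma(X)$ is
\emph{unimodular} if
\begin{equation}\label{eq:mtp}
 \EE\sum_{\lambda\in\Gamma}f(X,\lambda)
 =\EE\sum_{\lambda\in\Gamma}f(X-\lambda,-\lambda)
\end{equation}
for every Borel function $f\ge0$. An object attached to $X$ is
\emph{equivariant} if the object attached to $X-\lambda$ is its
translate, for every $\lambda\in\Gamma$. A family
$(\cK_\rho)_{0<\rho<\rho_0}$ of measurable equivariant closed subspaces
of $\ell^2(\Gamma)$ is \emph{admissible} if it decreases as $\rho$
increases and
\begin{equation}\label{eq:admissible}
 \varphi\,\cK_\rho\subset\cK_{\rho-\eta}
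 \quad\text{for every Schwartz function $\varphi$ of bandwidth }\eta<\rho .
\end{equation}

\begin{lettered}\label{thm:B}
Suppose that a configuration $X_0$ is not $U$-stable, and let
$V\Subset U$ be open. There are a unimodular random configuration $X$
and an admissible family $(\cK_\rho)$ with the following properties.
\begin{enumerate}
\item $X$ is obtained from a weak limit of $X_0$ by deleting and
truncating clusters.
\item For each $\rho$, the space $\cK_\rho$ is nonzero with positive
probability.
\item If a nonzero element of $\cK_\rho$ is supported in a hyperplane
$H$, then $X\cap H$ carries a nonzero square summable distribution with
gap $V$.
\end{enumerate}
\end{lettered}

\begin{proof}
Let $\cY_q$ be the set of configurations obtained from members of
$W(X_0)$ by deleting some clusters and truncating the rest to lengths at
most $q$. It is closed and translation invariant, and $\cY_0$ contains
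only the empty configuration. By Lemma~\ref{lem:weak}, there is a least
$q\ge1$ for which a member of $\cY_q$ carries a nonzero bounded
distribution with gap $U$. The same lemma gives \eqref{eq:ingham}
throughout $\cY_{q-1}$ for a compact set $K_0\subset U$. We enlarge $V$
so that $K_0\subset V$, put $V_\rho=V+B_\rho$, and choose $\rho_0$ with
$V_{4\rho_0}\subset U$. Fix a window $\varphi$ of bandwidth $\rho_0$ and
a function $0\le\chi\in C_c^\infty(V_{2\rho_0})$ that is positive on
$V_{\rho_0}$.

\smallskip\noindent\emph{Many small eigenvalues.}
Multiplying by a translate of $\varphi$, we obtain $Y\in\cY_q$ and a
nonzero distribution $\mu$ on $Y$ with gap $V_{3\rho_0}$ and rapidly
decreasing coefficients. Put
$A_\theta=\{\lambda:|\mu_\lambda|\ge\theta\}$. Then
$\#A_\theta=O(\theta^{-p})$ for every $p>0$. Given an integer $j\ge2$,
there is therefore a $\theta$ with
\[
 0<\#A_{\theta/j}\le2\,\#A_\theta ;
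\]
otherwise $\#A_{\theta j^{-k}}\ge2^k$ for some $\theta$ and all $k$.
Write $A=A_{\theta/j}$. For a large constant $L$, independent of $j$,
choose a maximal $L$-separated subset $S$ of $A_\theta$. Then
$\#S\ge\kappa\,\#A$, with $\kappa>0$ independent of $j$.

For $b\in\C^S$, let $F_b=\sum_{\gamma\in S}b_\gamma\varphi(\cdot-\gamma)$
and $\nu=F_b\mu$. The multiplier bounds following
Lemma~\ref{lem:cluster} give
\begin{align*}
 |\nu_\lambda|&\le C|\mu_\lambda|\sum_{\gamma\in S}
   |b_\gamma|(1+|\lambda-\gamma|)^{-d-1}&&(\lambda\in\Gamma(Y)),\\
 |\nu_\lambda|&\ge|\mu_\lambda|\Bigl(c|b_\lambda|
   -C\sum_{\gamma\in S\setminus\{\lambda\}}
   |b_\gamma|(1+|\lambda-\gamma|)^{-d-1}\Bigr)&&(\lambda\in S).
\end{align*}
Split $\nu=\nu'+\nu''$, where $\nu'$ is the part on the clusters indexed
by $A$. For large $L$, Schur's test yields
\[
 \|\nu'\|\ge c\theta\|b\|,\qquad \|\nu''\|\le C\theta j^{-1}\|b\| .
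\]
Since $\nu$ has gap $V_{2\rho_0}$, \eqref{eq:bessel} gives
$\int\chi|\widehat{\nu'}|^2=\int\chi|\widehat{\nu''}|^2
\le Cj^{-2}\|\nu'\|^2$. Let $Y_j\in\cY_q$ consist of the clusters indexed
by $A$. By the min--max principle, $T^\chi_{Y_j}$ has at least
$\kappa\,\#A$ eigenvalues in $[0,Cj^{-2}]$.

\smallskip\noindent\emph{The limit.}
Choose $\lambda\in A$ uniformly. The random configuration $Y_j-\lambda$
satisfies \eqref{eq:mtp}. Along a subsequence it converges in law to a
random $X\in\cY_q$. Identity \eqref{eq:mtp} passes to the limit for
continuous $f$ of compact support, and hence holds for all Borel
$f\ge0$. This gives (i).

Let $m_X$ be the sum of the spectral measures of $T_X^\chi$ at the basis
vectors of the cluster at $0$. These measures have uniformly bounded
mass and support. By \eqref{eq:decay}, their moments are continuous in
$X$. The mean of $m_{Y_j-\lambda}$ is the eigenvalue counting measure of
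$T^\chi_{Y_j}$ divided by $\#A$. Thus $\EE\,m_X([0,\eps])\ge\kappa$ for
every $\eps>0$, and so $\EE\,m_X(\{0\})\ge\kappa$. With positive
probability, then, $X$ carries a nonzero square summable distribution
with gap $V_{\rho_0}$.

\smallskip\noindent\emph{Leading coefficients.}
For a distribution $\mu$ on $X$, let $\operatorname{lc}\mu(\lambda)$ be
the coefficient of the $q$th basis vector of the cluster at $\lambda$,
or zero if that cluster is shorter. By \eqref{eq:triangular},
\begin{equation}\label{eq:lc}
 \operatorname{lc}(f\mu)=f\cdot\operatorname{lc}\mu .
\end{equation}
Suppose that $\mu$ is square summable and has gap $V$. Removing its
$q$th terms leaves a distribution on a member of $\cY_{q-1}$. On $K_0$,
the transform of this distribution is minus the transform of the removed
terms. Hence \eqref{eq:ingham} and \eqref{eq:bessel} give
\begin{equation}\label{eq:lcbound}
 \|\mu\|\le C\|\operatorname{lc}\mu\|_{\ell^2(\Gamma)} .
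\end{equation}
Define
\[
 \cK_\rho=\{\operatorname{lc}\mu:
 \mu\text{ is square summable on $X$ and has gap }V_\rho\}.
\]
This space is closed by \eqref{eq:lcbound}. It is equivariant and
measurable, being the image under $\operatorname{lc}$ of
$\ker T_X^{\chi_\rho}$ for any smooth $\chi_\rho\ge0$ with
$\{\chi_\rho>0\}=V_\rho$. Admissibility follows from \eqref{eq:lc}, and
(ii) follows from \eqref{eq:lcbound}.

Finally, suppose that $0\ne\operatorname{lc}\mu\in\cK_\rho$ is supported
in $H=\{a=0\}$, where $a$ is affine. Let $\psi$ be any translate of a
window of bandwidth less than $\rho$. Then $\psi a\mu$ is square
summable, has gap $V$, and has no leading coefficients. It vanishes by
\eqref{eq:lcbound}. Therefore $a\mu=0$, which proves (iii).
\end{proof}

\section{Step 2: Dimension and slow variation}\label{sec:slow}

Let $X$ be any unimodular random configuration. We will attach random
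entire functions $G$ to it, always with an equivariant conditional law:
the joint law of the functions given $X-\lambda$ is that of their
translates $G(\cdot+\lambda)$ given $X$. Taking conditional expectations
shows that \eqref{eq:mtp} then holds for the enlarged object. The term
\emph{random function} will include this requirement.

The essentially bounded measurable equivariant operators $T$ on
$\ell^2(\Gamma)$ form a von Neumann algebra. By \eqref{eq:mtp},
$\tr T=\EE\langle T\delta_0,\delta_0\rangle$ is a faithful normal trace
on it, with $\tr1=1$; see \cite[Section~5]{AldousLyons}. We write
$\|T\|_2^2=\tr T^*T$. For an equivariant closed subspace $\cK$ with
projection $P_\cK$, put $\dim\cK=\tr P_\cK$. We use three standard
consequences of the trace property:
\begin{gather*}
 \dim(\cK\cap\cK')\ge\dim\cK+\dim\cK'-1,\qquad
 \|TP_\cK\|_2^2\le\|T\|^2\dim\cK,\\
 \dim T\cK=\dim\cK\quad\text{if $T$ is bounded below on $\cK$.}
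\end{gather*}

For an admissible family, $\dim\cK_\rho$ is monotone in $\rho$, and hence
differentiable almost everywhere. We call its points of
differentiability \emph{regular}.

\begin{lettered}\label{thm:C}
Let $(\cK_\rho)$ be admissible, let $\rho$ be regular, and let $P$ be the
projection onto $\cK_\rho$. There are constants $C$ and $\eta_0>0$ with
the following property. Let $G$ and $G'$ be random entire functions of
bandwidth $\eta\le\eta_0$, almost surely not identically zero. Let
$T\ge1$, and let $u$ be $\log|G/G'|$ truncated to $[-T,T]$. Then, for
almost every $v\in\C^d$,
\begin{equation}\label{eq:slow}
 \EE\sum_{\lambda\in\Gamma}|P\delta_0(\lambda)|^2\,
 |u(v+\lambda)-u(v)|\le CT\eta^{1/3}.
\end{equation}
\end{lettered}

\begin{proof}
By Fubini's theorem, for almost every $v$ the functions $G(v+\cdot)$ and
$G'(v+\cdot)$ almost surely have no zero on $\Gamma$. They are again
random functions of bandwidth $\eta$, so we may assume $v=0$. Put
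$\sigma=\eta^{1/3}$ and $n=\lceil\eta^{-1/2}\rceil$. Let $P'$ be the
projection onto $\cK'=\cK_{\rho-2n\eta}$. For small $\eta$ we have
$e^{-n\sigma}\le\min(\frac12,\eta)$, and regularity gives
\begin{equation}\label{eq:lipschitz}
 \|P'-P\|_2^2=\dim\cK'-\dim\cK_\rho\le Cn\eta .
\end{equation}

Fix $t\in\R$ and write $g=\log|G/G'|$. Put
\[
 S_t=\{\lambda\in\Gamma:g(\lambda)>t\},\qquad
 p(t)=\PP\bigl(|g(0)-t|\le\sigma\bigr),\qquad Q=G^n+(e^tG')^n .
\]
Let $\Gamma_N$ be the set of $\lambda\in\Gamma$ at which
$|g-t|>\sigma$ and both $|G|$ and $|G'|$ lie in $[1/N,N]$. Then
$p_N=\PP(0\notin\Gamma_N)$ tends to $p(t)$. On $\Gamma_N$, the function
$Q$ is bounded and bounded away from zero. The multiplier
$f=\one_{\Gamma_N}G^n/Q$ satisfies
\begin{equation}\label{eq:indicator}
 |f|\le2,\qquad \|f-\one_{S_t}\|_2^2\le4e^{-2n\sigma}+p_N .
\end{equation}

Let $c\in\cK_\rho\cap\ell^2(\Gamma_N)$. Take a window $\varphi$ with
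$\varphi(0)=1$. For small $\eps$, \eqref{eq:admissible} places
$\varphi(\eps\,\cdot)Qc$ and $\varphi(\eps\,\cdot)G^nc$ in $\cK'$. By
dominated convergence, $Qc$ and $G^nc$ lie in $\cK'$. Thus the closed
subspace $\mathcal W=Q\,(\cK_\rho\cap\ell^2(\Gamma_N))$ satisfies
\[
 \mathcal W\subset\cK',\qquad f\mathcal W\subset\cK',\qquad
 \dim\mathcal W\ge\dim\cK_\rho-p_N .
\]
It follows that
\[
 \|(1-P')fP'\|_2^2=\|(1-P')f(P'-P_{\mathcal W})\|_2^2\le4(Cn\eta+p_N).
\]
We replace $f$ by $\one_{S_t}$ and $P'$ by $P$, using
\eqref{eq:indicator} and \eqref{eq:lipschitz}, and let $N\to\infty$.
Since $\one_{S_t}$ is self-adjoint, we obtain
\begin{align*}
 \EE\sum_\lambda|P\delta_0(\lambda)|^2\,
 |\one_{S_t}(\lambda)-\one_{S_t}(0)|
 &=\|[P,\one_{S_t}]\|_2^2\\
 &=2\|(1-P)\one_{S_t}P\|_2^2\le C\bigl(\eta^{1/2}+p(t)\bigr).
\end{align*}
Integrate over $t\in[-T,T]$. The left side becomes that of
\eqref{eq:slow}, and $\int p(t)\,dt\le2\sigma$.
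\end{proof}

\section{Step 3: Approximate roots and flatness}\label{sec:flat}

In this section $X$ is unimodular and has \emph{density zero}. By this
we mean that there are numbers $n_R=o(R^d)$ such that, almost surely,
every ball of radius $R$ contains at most $n_R$ points of $\Gamma$.

\begin{lettered}\label{thm:D}
Let $(\cK_\rho)$ be admissible, let $\rho$ be regular, and let $P$ be the
projection onto $\cK_\rho$. Almost surely, $P\delta_0$ is supported in a
hyperplane through the origin.
\end{lettered}

\subsection{A function vanishing on the configuration}
Let $\mathcal H$ be a reproducing kernel Hilbert space of entire
functions with orthonormal basis $(e_l)$. Its \emph{Gaussian function}
is $G=\sum g_le_l$, where the $g_l$ are independent standard complex
Gaussian variables. The law of $G$ depends only on the kernel. If
$b(z)$ is the norm of evaluation at $z$, then $G(z)/b(z)$ is a standard
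complex Gaussian variable whenever $b(z)\ne0$. If
$b(z)\le C(1+|z|)^Ne^{2\pi\eta|\im z|}$, then $G$ almost surely has
bandwidth $\eta$. Indeed, the integral of
$|G|^2(1+|z|)^{-2N-2d-1}e^{-4\pi\eta|\im z|}$ has finite expectation,
and the submean inequality gives the pointwise bound.

\begin{lemma}\label{lem:vanishing}
For every $\eta>0$ there is a random entire function $F$ of bandwidth
$\eta$ that vanishes on $\Gamma$ and is almost surely not identically
zero.
\end{lemma}

\begin{proof}
Let $PW\subset L^2(\R^d)$ be the space of functions with spectrum in
$\overline B_\eta$, and let $I\subset PW$ be the subspace vanishing on
$\Gamma$. It suffices to show that the invariant event
$\mathcal E=\{I=0\}$ has probability zero. The Gaussian function of $I$
then has the required properties.

Let $J:\ell^2(\Gamma)\to PW$ be the partial isometry in the polar
decomposition of the adjoint of the restriction map, and put
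$h_\lambda=J\delta_\lambda$. These functions are equivariant, and
$\|h_\lambda\|_2\le1$. On $\mathcal E$ the map $J$ is onto, so they form
a Parseval frame. Hence $\sum_\lambda|h_\lambda(x)|^2=|B_\eta|$ for every
real $x$. By \eqref{eq:mtp},
\[
 \PP(\mathcal E)\,|B_\eta|\,|B_R|
 =\EE\,\one_{\mathcal E}\sum_\lambda\int_{B(0,R)}|h_\lambda|^2
 =\EE\,\one_{\mathcal E}\sum_\lambda\int_{B(\lambda,R)}|h_0|^2\le n_R .
\]
Let $R\to\infty$.
\end{proof}

\subsection{Approximate roots}
We need the Ohsawa--Takegoshi theorem \cite{OT} in the following form.
If $\Phi$ is plurisubharmonic on $\C^k$ and $g$ is holomorphic on
$\{z_k=0\}$, then $g$ has an entire extension $\tilde g$ with
\[
 \int_{\C^k}\frac{|\tilde g|^2e^{-\Phi}}{(1+|z_k|^2)^2}
 \le C\int_{\{z_k=0\}}|g|^2e^{-\Phi},
\]
where $C$ is absolute. We apply it $d$ times, each time absorbing the
previous denominators into the weight. For $\Phi$ plurisubharmonic on
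$\C^d$ and $\Phi(a)>-\infty$, this gives an entire $g$ with
\begin{equation}\label{eq:OT}
 g(a)=1,\qquad
 \int_{\C^d}|g|^2e^{-\Phi}\prod_{k=1}^d(1+|z_k-a_k|^2)^{-2}
 \le C_de^{-\Phi(a)} .
\end{equation}

For small $\eta>0$ and $j\ge0$, set
\begin{equation}\label{eq:scales}
 M=8^{12d+12},\qquad \tau_j=\eta M^{-j},\qquad
 L_j=\tau_j^{-1/(12d+12)} .
\end{equation}
Thus $L_{j+1}=8L_j$.

\begin{proposition}\label{prop:roots}
There is a constant $C_1=C_1(d)$ such that the following holds for all
small $\eta$. There are an integer $N$ and random entire functions
$G_0,\ldots,G_N$, almost surely not identically zero, where $G_j$ has
bandwidth $(1+\sqrt d)\tau_j$. With probability at least $1-C_1\eta$,
there is a $j<N$ for which $R_j=G_j/G_{j+1}^M$ is holomorphic on
$\BB_{5L_j}$, has a zero in $\BB_{L_j}$, and satisfies
\begin{equation}\label{eq:meanlog}
 \frac1{|\BB_{5L_j}|}\int_{\BB_{5L_j}}\bigl|\log|R_j|\bigr|
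 \le C_1\log L_j .
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof depend only on $d$. Take $F$ from
Lemma~\ref{lem:vanishing}, and put $\phi_j=M^{-j}\log|F|$. For $j\ge1$,
let $\mathcal H_j$ be the space of entire functions with
\[
 \int_{\C^d}|G|^2\exp\Bigl(-2\phi_j-4\tau_j\sum_k|\im z_k|\Bigr)<\infty,
\]
and let $b_j(z)$ be the norm of evaluation at $z$. The kernel of
$\mathcal H_j$ is equivariant under real translations of $F$. It is
also measurable in $F$: by Montel's theorem and Fatou's lemma, the norm
of any finite combination of evaluations is upper semicontinuous in $F$.

Apply \eqref{eq:OT} with $\Phi=2\phi_j$, and multiply $g$ by
$\prod_k\bigl(\sin(\tau_j\zeta_k)/(\tau_j\zeta_k)\bigr)^2$, where
$\zeta=z-a$. For $\tau\le1$ we have
$|\sin(\tau\zeta)/(\tau\zeta)|\le
C\tau^{-1}(1+|\zeta|)^{-1}e^{\tau|\im\zeta|}$. Hence
\begin{equation}\label{eq:lower}
 b_j(a)\ge c\,\tau_j^{2d}e^{\phi_j(a)}\qquad(|a|\le1/\tau_j).
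\end{equation}
If $h$ is holomorphic and has no zero on $\BB(a,1)$, the submean
inequality for $G/h$ gives
\begin{equation}\label{eq:upper}
 \frac{b_j(a)}{|h(a)|}\le C\sup_{\BB(a,1)}\frac{e^{\phi_j}}{|h|}
 \qquad(|a|\le1/\tau_j).
\end{equation}
With $h=1$ and arbitrary $a$, the same argument shows that $b_j$ is
bounded by a polynomial times $e^{(2\pi+2\sqrt d)\tau_j|\im a|}$.

Since $F\not\equiv0$ has finite bandwidth and $M^{-j}L_j\to0$, the
suprema of $\phi_j$ over $\BB_1$ and over $\BB_{L_j}$ tend to zero almost
surely. Choose $N\ge2$ so that, with probability at least $1-\eta$,
\begin{equation}\label{eq:terminal}
 \sup_{\BB_{L_N}}\phi_N\le1,\qquad \sup_{\BB_1}\phi_N\ge-1 .
\end{equation}
Put $G_0=F$ and $G_N=1$. For $0<j<N$, let $G_j$ be the Gaussian function
of $\mathcal H_j$, chosen independently given $X$ and $F$. These
functions have the stated bandwidths, and they are nonzero by
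\eqref{eq:lower}.

For $0<j<N$, put $\xi_j=\bigl|\log(|G_j|/b_j)\bigr|$. For almost every
$z$, the conditional expectation of $e^{\xi_j(z)}$ is a finite absolute
constant. By the inequalities of Jensen and Markov,
\begin{equation}\label{eq:xi}
 \frac1{|\BB_{5L_j}|}\int_{\BB_{5L_j}}\xi_j\le\log(1/\tau_j)
\end{equation}
except with probability $C\tau_j$. So \eqref{eq:terminal} and all the
inequalities \eqref{eq:xi} hold together with probability at least
$1-C\eta$. We work on this event.

We have $G_0(0)=0$, whereas $G_N$ has no zero. Let $j$ be the largest
index for which $G_j$ has a zero in $\BB_{L_j}$, and write $L=L_j$. Then
$j<N$, and $G_{j+1}$ has no zero in $\BB_{8L}$. Thus $R_j$ is holomorphic
there, and
\[
 \psi=\phi_{j+1}-\log|G_{j+1}|
\]
is plurisubharmonic there. We claim that
\begin{equation}\label{eq:psi}
 \sup_{\BB_{7L}}\psi\le C\log L,\qquad \sup_{\BB_L}\psi\ge-C\log L .
\end{equation}
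If $j+1=N$, this follows from \eqref{eq:terminal}. Otherwise
\eqref{eq:lower} gives $\psi\le\xi_{j+1}+C\log L$ on $\BB_{8L}$, and the
first bound follows from \eqref{eq:xi} and the submean inequality. Also
by \eqref{eq:xi}, there is a point $a\in\BB_{L-1}$ with
$\xi_{j+1}(a)\le C\log L$. The second bound follows from
\eqref{eq:upper} at this point, with index $j+1$ and $h=G_{j+1}$.

Apply the submean inequality on a ball of radius $6L$ centered at a
point of $\BB_L$ where $\psi\ge-C\log L$. Together with
\eqref{eq:psi}, it shows that the mean of $|\psi|$ over $\BB_{5L}$ is at
most $C\log L$. If $j=0$, then $\log|R_0|=M\psi$, and
\eqref{eq:meanlog} follows. If $j>0$, we use \eqref{eq:lower}, and
\eqref{eq:upper} with $h=G_{j+1}^M$, to obtain
\[
 M\psi-\xi_j-C\log L\le\log|R_j|\le\xi_j+C\log L
 \qquad\text{almost everywhere on }\BB_{5L}.
\]
Now \eqref{eq:meanlog} follows from \eqref{eq:xi}.
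\end{proof}

\subsection{A slowly growing function with a zero is not periodic}
A plurisubharmonic function that is invariant under real translations is
convex in the imaginary variables. If it is not affine, it grows at
least linearly. We need a quantitative form of this observation.

\begin{lemma}\label{lem:aperiodic}
Given $A\ge1$, there is $c>0$ such that the following holds for all
large $L$. Let $R$ be holomorphic on $\BB_{5L}$ with a zero in $\BB_L$,
and suppose that the mean of $\bigl|\log|R|\bigr|$ over $\BB_{5L}$ is at
most $C_1\log L$. Let $u$ be $\log|R|$ truncated to $[-L,L]$. If
$w_1,\ldots,w_d\in\R^d$ satisfy $|w_k|\le A$ and
$|\det(w_1,\ldots,w_d)|\ge1/A$, then
\[
 \eps:=\sum_{k=1}^d\int_{\BB_{2L}}|u(v+w_k)-u(v)|\,dv\ge\frac cL .
\]
\end{lemma}

\begin{proof}
Constants now depend only on $A$ and $d$. Put $g=\log|R|$, and let
$z_0\in\BB_L$ be a zero of $R$. The submean inequality gives
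$g\le C\log L$ on $\BB_{4L}$. So $u=\max(g,-L)$ is plurisubharmonic
there when $L$ is large.

The supremum of $g$ over $\BB(z_0,r)$ is convex in $\log r$. It is at
most $C\log L$ for $r=3L$ and at least $-C\log L$ for $r=2L$. Hence it is
at least $-C\log^2L$ for $r=1$. By the submean inequality,
\begin{equation}\label{eq:localL1}
 \int_{\BB(z_0,r)}|g|\le C_r\log^2L\qquad\text{for each fixed }r .
\end{equation}
By the Riesz decomposition, the $L^1$ norm of a subharmonic function on
a ball controls its $L^p$ norm on a smaller ball for some $p>1$. Thus
\[
 \int_{\BB(z_0,2)}(u-g)\le L^{1-p}\int_{\BB(z_0,2)}|g|^p=o(1).
\]
Since $R(z_0)=0$, Lelong's inequality bounds the mass of $\Delta g$ on
$\BB(z_0,1)$ below by a positive dimensional constant. Testing against
a cutoff, we find that $\Delta u$ has mass at least $c$ on
$\BB(z_0,2)$.

Put $U(\zeta)=u(z_0+\sum\zeta_kw_k)$, where $\zeta=x+iy$. Choose
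$c_1>0$ so that $|\sum\zeta_kw_k|<L$ for $|\zeta|\le2c_1L$. The measures
$(\partial_{x_k}^2+\partial_{y_k}^2)U$ are positive. Since the complex
Hessian of $u$ is positive, their sum is comparable to the pullback of
$\Delta u$. Hence, for some $k$, the $k$th measure has mass at least $c$
on a ball $\BB_r$ of fixed radius.

Let $m$ be Lebesgue measure on the real cube $[0,1]^d$. Fix a smooth
compactly supported probability density $\theta$ on $\C^d$ that is
positive on $\overline\BB_{r+1+\sqrt d}$, and put $h=U*\theta*m$. On
$\BB_{c_1L}$,
\[
 (\partial_{x_k}^2+\partial_{y_k}^2)h\ge c\,\one_{\BB_1}.
\]
If $m_k$ is the measure on the face $x_k=0$ of the cube, then
\[
 \partial_{x_k}^2h=\bigl(U-U(\cdot-e_k)\bigr)*\partial_{x_k}\theta*m_k .
\]
So $|\partial_{x_k}^2h|\le C\eps$ on $\BB_{c_1L}$. The function
$f(t)=h(ite_k)$ therefore satisfies $f''\ge c\one_{(-1,1)}-C\eps$. For
$t=c_1L$ we get
\[
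 f(t)+f(-t)-2f(0)=\int_{-t}^t(t-|y|)f''(y)\,dy\ge ct-C\eps t^2 .
\]
We have $f\le C\log L$, and $f(0)\ge-C\log^2L$ by \eqref{eq:localL1}. The
left side is thus at most $C\log^2L$. For large $L$ this forces
$\eps\ge c/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that the support of $P\delta_0$ spans $\R^d$ with positive
probability. Then there is an $A\ge1$ such that, with probability at
least $1/A$, some $w_1,\ldots,w_d\in\Gamma$ satisfy
\[
 |w_k|\le A,\qquad|\det(w_1,\ldots,w_d)|\ge1/A,\qquad
 |P\delta_0(w_k)|^2\ge1/A .
\]
For small $\eta$, take the functions of Proposition~\ref{prop:roots}.
Let $u_j$ be $\log|R_j|$ truncated to $[-L_j,L_j]$, and put
\[
 Z=\sum_{j<N}L_j\int_{\BB_{2L_j}}\sum_{\lambda\in\Gamma}
 |P\delta_0(\lambda)|^2\,|u_j(v+\lambda)-u_j(v)|\,dv .
\]
By Proposition~\ref{prop:roots} and Lemma~\ref{lem:aperiodic}, we have
$Z\ge c/A$ with probability at least $1/A-C_1\eta$. Here $c$ does not
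depend on $\eta$.

On the other hand, $G_j$ and $G_{j+1}^M$ both have bandwidth
$(1+\sqrt d)\tau_j$. Theorem~\ref{thm:C} and \eqref{eq:scales} give
\[
 \EE Z\le C\sum_{j\ge0}L_j^{2d+2}\tau_j^{1/3}
 =C\sum_{j\ge0}\tau_j^{1/6}\le C\eta^{1/6}.
\]
The two bounds are incompatible when $\eta$ is small.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\subsection{Reduction to a hyperplane}
\begin{proposition}\label{prop:hyperplane}
Let $X_0$ be a configuration with $D^+(X_0)=0$ that is not $U$-stable.
Then there are $X\in W(X_0)$ and a hyperplane $H$ such that $X\cap H$
carries a nonzero bounded distribution with gap $U$.
\end{proposition}

\begin{proof}
Let $V\Subset U$ be open. The random configuration of
Theorem~\ref{thm:B} has density zero, by part (i) of that theorem. Choose
a regular $\rho$. By part (ii) and faithfulness of the trace,
$P\delta_0\ne0$ with positive probability. Theorem~\ref{thm:D} and part
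(iii) now give a weak limit of $X_0$, a real affine function $a$ with
$|\nabla a|=1$, and a nonzero square summable distribution $\mu$ on that
weak limit with gap $V$ and $a\mu=0$.

Normalize and translate so that $\|\mu\|_\infty=|\mu_0|=1$. Then
$|a(0)|\le1$, because $\mu_0$ is supported in $\overline B_1$. Let $V$
increase to $U$, and pass to a subsequence along which the
configurations, the coefficients, and the functions $a$ converge. The
limiting distribution is nonzero and bounded, has gap $U$, and is
annihilated by the limit of the functions $a$.
\end{proof}

\subsection{Configurations on a line}
The next lemma is the one-dimensional theorem with multiplicities;
compare \cite{AM,BKL}. We include the short classical arguments.

\begin{lemma}\label{lem:line}
Let $Y$ be a configuration in $\R$ and let $I$ be an open interval.
\begin{enumerate}
\item If $D^+(Y)<|I|$, then $Y$ carries no nonzero bounded distribution
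with gap $I$.
\item If $D^+(Y)\ge|I|$, then $Y$ is not $I$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $b$ with $D^+(Y)<b<|I|$. For a large integer $N$, every
interval of length $N/b$ contains at most $N$ points, counted with
multiplicity. By adding points we obtain a sequence $y_n=n/b+O(1)$,
$n\in\Z$. Let $S$ be the symmetric canonical product with these zeros.
Its counting function differs from that of $\sin\pi bz$ by a bounded
amount. Integration by parts gives
$\log|S(z)|=\pi b|\im z|+O(\log(2+|z|))$ for $|\im z|\ge1$, so $S$ has
bandwidth $b/2$.

Let $\mu$ be bounded with gap $I$, and let $p$ be a point of $Y$. Divide
$S$ by the full power of $z-p$ that it contains, and call the result
$S_p$. At a point of multiplicity $m$, the elements of $\cD(Y)$ have
order less than $m$. So $S_p\mu$ is supported at $p$. It also has a
nonempty gap, and is therefore zero. Since $S_p(p)\ne0$, the
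distribution $\mu$ vanishes near $p$.

For (ii), let $K\subset I$ be compact. Choose $\chi\in C_c^\infty(\R)$
equal to one on $K$ and supported in an interval of length $b<D^+(Y)$.
On that interval, the Fourier coefficients of $\chi\widehat\mu$ are
constant multiples of $\langle\mu,\widehat\chi(\cdot-n/b)\rangle$. Given
$r>0$, choose an interval $J$ such that the clusters contained in $J$
have total length greater than $b(|J|+2r)+1$. Some $\mu$ in their span,
with $\|\mu\|=1$, has vanishing coefficients for all $n/b$ within
distance $r$ of $J$. By \eqref{eq:order} and Schur's test, the remaining
coefficients have $\ell^2$ norm $O(1/r)$. Thus
$\|\widehat\mu\|_{L^2(K)}=O(1/r)$, and \eqref{eq:ingham} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Stability passes to weak limits and to their sections. Conversely, if
$\Lambda$ is not $U$-stable, Proposition~\ref{prop:hyperplane} and
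Lemma~\ref{lem:weak} give a section $X\cap H$ that is not $U$-stable.
This proves (i).

In (ii), the set $\pi_EU$ is an open interval for every line $E$. The
necessity of \eqref{eq:criterion} follows from
Lemma~\ref{lem:line}(ii). Suppose now that $\Lambda$ is not $U$-stable.
Among all pairs $(X,E)$ with $X\in W(\Lambda)$ for which $X\cap E$
carries a nonzero bounded distribution with gap $U$, choose one with
$\dim E$ minimal. Proposition~\ref{prop:hyperplane} gives $\dim E<d$.
Also $\dim E\ge1$, since a nonzero distribution supported at one point
has no gap.

If $\dim E\ge2$, then $X\cap E$ has density zero in $E$ and is not
$\pi_EU$-stable. Apply Proposition~\ref{prop:hyperplane} inside $E$. It
gives a nonzero bounded distribution with gap $U$ on $Y\cap E'$, where
$E'$ is a hyperplane of $E$ and $Y$ is a limit of translates of
$X\cap E$ parallel to $E$. Along a subsequence, the same translates of
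$X$ converge to some $X'\in W(\Lambda)$, and $\cD(Y)\subset\cD(X')$. The
pair $(X',E')$ contradicts minimality. So $E$ is a line, and
Lemma~\ref{lem:line}(i) shows that \eqref{eq:criterion} fails.
\end{proof}

\section{Bounded interpolation, Fourier series, and examples}
\label{sec:examples}

\subsection{The Bernstein space}
For a compact set $K$, let $\mathcal B_K$ be the space of bounded
continuous functions with spectrum in $K$. A separated set $\Lambda$ is
\emph{interpolating} for $\mathcal B_K$ if
$\mathcal B_K|_\Lambda=\ell^\infty(\Lambda)$. When $K\subset\R$ is an
interval, Beurling \cite{Beurling} proved that this holds exactly when
$D^+(\Lambda)<|K|$.

\begin{corollary}\label{cor:bernstein}
Let $\Lambda\subset\R^2$ be separated with $D^+(\Lambda)=0$, and let $K$
be a compact convex set with nonempty interior. Then $\Lambda$ is
interpolating for $\mathcal B_K$ if and only if
$D^+(X\cap E)<|\pi_EK|$ for every weak limit $X$ and every line $E$. The
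same holds in $\R^d$ under the hypothesis of
Theorem~\ref{thm:A}\textup{(ii)}.
\end{corollary}

\begin{proof}
By the open mapping theorem and Montel's theorem, every weak limit of an
interpolating set is interpolating. Restriction to a line $E$ maps
$\mathcal B_K$ into $\mathcal B_{\pi_EK}$. Beurling's theorem now gives
necessity.

Conversely, Theorem~\ref{thm:A} gives \eqref{eq:classical} on a compact
subset $K'$ of the interior of $K$. By duality there are functions
$F_\lambda$ with spectrum in $K'$ and uniformly bounded $L^2$ norms, such
that $F_\lambda(\lambda)=1$ and $F_\lambda=0$ on the rest of $\Lambda$.
They are uniformly bounded on $\R^d$. Take a window $\varphi$ of small
bandwidth with $\varphi(0)=1$. For bounded data $(a_\lambda)$, the sum
$\sum a_\lambda F_\lambda\,\varphi(\cdot-\lambda)$ is an interpolant in
$\mathcal B_K$.
\end{proof}

\subsection{Double Fourier series}
For subsets of the lattice, the criterion needs no weak limits. Given
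$\Lambda\subset\Z^2$ and a primitive vector $v\in\Z^2$, put
\[
 d_v(\Lambda)=\lim_{N\to\infty}\frac1N\max_{a\in\Z^2}
 \#\{0\le n<N:a+nv\in\Lambda\}.
\]

\begin{corollary}
Let $\Lambda\subset\Z^2$ have $D^+(\Lambda)=0$, and let $U\subset\R^2$ be
nonempty, open, and connected. Then $\Lambda$ is $U$-stable if and only
if $d_v(\Lambda)<|\{v\cdot t:t\in U\}|$ for every primitive $v$.
\end{corollary}

\begin{proof}
A weak limit lies in a translate of $\Z^2$, so it meets a line of
irrational slope at most once. On a line parallel to $v$, its density is
at most $d_v(\Lambda)/|v|$. Theorem~\ref{thm:A} gives sufficiency. The
proof of Lemma~\ref{lem:line}(ii) uses one long segment at a time, with
uniform constants. Applied to the segments that define $d_v(\Lambda)$,
it gives necessity.
\end{proof}

\subsection{Exact thresholds in three examples}
\begin{example}[Concentric circles]
For each $j\ge4$, place $2^j$ equally spaced points on the circle of
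circumference $2^j$ centered at the origin. Their union $\Lambda$ has
density zero, both in the plane and on every line. Apart from its own
translates and the empty set, its weak limits are the arithmetic
progressions of step one, and every direction occurs. So $\Lambda$ is
$U$-stable for a connected open $U$ exactly when every width of $U$
exceeds one. A disc must have diameter greater than one, and an
equilateral triangle must have height greater than one.
\end{example}

\begin{example}[The direction of a collision]
Let $e$ be a unit vector, and let $\Lambda$ consist of the points
$(n,0)$ and $(n,0)+2^{-|n|-2}e$ for $n\in\Z$. Far from the origin, the
span of each pair tends to the span of a point mass and its derivative
along $e$. This double point has multiplicity two in the horizontal
section if $e$ is horizontal, and multiplicity one otherwise. For a
connected open $U$, stability therefore holds exactly when the
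horizontal width exceeds two in the first case, and one in the second.
\end{example}

\begin{example}[Positive density]\label{ex:lattice}
Let $\Lambda=\Z^2$, and let $U$ be a disc of diameter $1.1$. Every line
section of a weak limit has density at most one, so
\eqref{eq:criterion} holds. The area of $U$ is less than one, so
$\Lambda$ is not $U$-stable, by Landau's theorem \cite{Landau}. The
hypothesis $D^+(\Lambda)=0$ cannot be removed from
Theorem~\ref{thm:A}.
\end{example}

\begin{thebibliography}{99}
\bibitem{AldousLyons} D.~Aldous and R.~Lyons, \emph{Processes on
unimodular random networks}, Electron. J. Probab. \textbf{12} (2007),
1454--1508.
\bibitem{AL} M.~Ancona and T.~Letendre, \emph{Multijet bundles and
application to the finiteness of moments for zeros of Gaussian fields},
arXiv:2307.10659.
\bibitem{AM} S.~Avdonin and W.~Moran, \emph{Ingham-type inequalities and
Riesz bases of divided differences}, Int. J. Appl. Math. Comput. Sci.
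\textbf{11} (2001), 803--820.
\bibitem{BKL} C.~Baiocchi, V.~Komornik, and P.~Loreti,
\emph{Ingham--Beurling type theorems with weakened gap conditions}, Acta
Math. Hungar. \textbf{97} (2002), 55--95.
\bibitem{Beurling} A.~Beurling, \emph{The collected works of Arne
Beurling}, Vol.~2, Birkh\"auser, Boston, 1989, 341--365.
\bibitem{BZ} N.~Burq and H.~Zhu, \emph{Observability of Schr\"odinger
propagators on tori in rough settings}, arXiv:2509.23965.
\bibitem{Demailly} J.-P.~Demailly, \emph{Regularization of closed
positive currents and intersection theory}, J. Algebraic Geom.
\textbf{1} (1992), 361--409.
\bibitem{DFT} L.~Ding, X.~Fang, and X.~Tang, \emph{The homogeneous
Arveson--Douglas theorem}, arXiv:2611.41335.
\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L.~Romero,
\emph{Deformation of Gabor systems}, Adv. Math. \textbf{277} (2015),
388--425.
\bibitem{Ingham} A.~E.~Ingham, \emph{Some trigonometrical inequalities
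with applications to the theory of series}, Math. Z. \textbf{41} (1936),
367--379.
\bibitem{Jaffard} S.~Jaffard, \emph{Contr\^ole interne exact des
vibrations d'une plaque rectangulaire}, Portugal. Math. \textbf{47}
(1990), 423--429.
\bibitem{Kahane57} J.-P.~Kahane, \emph{Sur les fonctions
moyenne-p\'eriodiques born\'ees}, Ann. Inst. Fourier \textbf{7} (1957),
293--314.
\bibitem{Kahane62} J.-P.~Kahane, \emph{Pseudo-p\'eriodicit\'e et
s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. (3)
\textbf{79} (1962), 93--150.
\bibitem{Kergin} P.~Kergin, \emph{A natural interpolation of $C^K$
functions}, J. Approx. Theory \textbf{29} (1980), 278--293.
\bibitem{Komornik} V.~Komornik, \emph{On the exact internal
controllability of a Petrowsky system}, J. Math. Pures Appl. \textbf{71}
(1992), 331--342.
\bibitem{Landau} H.~J.~Landau, \emph{Necessary density conditions for
sampling and interpolation of certain entire functions}, Acta Math.
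\textbf{117} (1967), 37--52.
\bibitem{LO} N.~Lev and A.~Olevskii, \emph{Quasicrystals and Poisson's
summation formula}, Invent. Math. \textbf{200} (2015), 585--606.
\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$
holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.
\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{On multi-dimensional
sampling and interpolation}, Anal. Math. Phys. \textbf{2} (2012),
149--170.
\bibitem{OC} J.~Ortega-Cerd\`a, \emph{There are no Riesz bases of
exponentials in balls and triangles}, arXiv:2609.18426.
\bibitem{SZ} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of
random and quantum chaotic sections of positive line bundles}, Comm.
Math. Phys. \textbf{200} (1999), 661--683.
\bibitem{Ullrich} D.~Ullrich, \emph{Divided differences and systems of
nonharmonic Fourier series}, Proc. Amer. Math. Soc. \textbf{80} (1980),
47--57.
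\end{thebibliography}
\end{document}
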